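\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sfe}{{\mathbb S}^{n-1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[On the $L_p$-Brunn-Minkowski inequality for nested sets]{On the $L_p$-Brunn-Minkowski inequality for nested convex sets: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 52}

\begin{abstract}
Hosle, Kolesnikov and Livshyts proved the multiplicative $L_p$-Brunn-Minkowski inequality for symmetric convex sets $K\subset L$ in $\R^n$ and $p\geq 1-Cn^{-3/4}$. We give a short proof, with $C=1/80$. It consists of integration by parts in $\R^n$, together with John's theorem and Weyl's lemma. It needs no boundary value problem, local-to-global principle, stochastic localization or Monge-Amp\`ere equation. The same computation gives their $(p,q)$-inequality for uniformly log-concave measures, with the bound on the Laplacian of the potential assumed along the interpolation.
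\end{abstract}
\maketitle

\section{Introduction}

Let $K$ and $L$ be origin-symmetric convex sets in $\R^n$, with support functions $h_K$ and $h_L$. Recall that for $\lambda\in[0,1]$ and $p\geq0$ their $L_p$-combination is
$$\lambda K+_p(1-\lambda)L=\bigl\{x:\ \langle x,\theta\rangle\leq\bigl(\lambda h_K(\theta)^p+(1-\lambda)h_L(\theta)^p\bigr)^{1/p}\ \text{ for all }\theta\in\sfe\bigr\},$$
where the geometric mean is used for $p=0$. B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} asked whether the volume of this set is always at least $|K|^\lambda|L|^{1-\lambda}$, and showed that it is in the plane. For $p=1$ this is the Brunn-Minkowski inequality, and the statement gets stronger as $p$ decreases. Kolesnikov and Milman \cite{KM} proved its local form for $p\geq1-cn^{-3/2}$. The global form in that range is due to Chen, Huang, Li and Liu \cite{CHLL} and to Putterman \cite{Put}.

For nested sets, Hosle, Kolesnikov and Livshyts \cite[Theorem 1.1]{HKL} halved the exponent. The purpose of this note is to give a simple proof of their theorem, which also makes the constant explicit.

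\begin{theorem}\label{lebesgue}
If $K\subset L$ are symmetric convex sets in $\R^n$ and $p\geq1-\frac1{80}n^{-3/4}$, then
$$|\lambda K+_p(1-\lambda)L|\geq|K|^\lambda|L|^{1-\lambda}\qquad\text{for all }\lambda\in[0,1].$$
\end{theorem}

Two routes to this inequality were known. The one in \cite{HKL} starts from the second variation of the volume of a smooth body, solves a Neumann problem and applies Reilly's formula. It then uses the bound of Lee and Vempala \cite{LV} on the Poincar\'e constant of an isotropic body, whose proof is by stochastic localization. It ends with a local-to-global argument based on strongly isomorphic polytopes.

The second route is the recent preprint of OpenAI \cite{OAI}, which proves the much stronger case $p=0$ for all symmetric pairs; see Liu, Sun and Xiong \cite{LSX} for centered bodies. That proof needs existence, regularity and a Hessian bound for the Monge-Amp\`ere equation of a moment measure, a density theorem for a fourth-order operator, and a tensor estimate in moment coordinates.

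The proof below takes only two classical facts from outside, apart from integration by parts. One is John's theorem \cite{John}: every symmetric convex body $M$ satisfies $J\subset M\subset\sqrt nJ$ for some centered ellipsoid $J$. The other is Weyl's lemma: for smooth $U$, distributional solutions of $\Delta g=\langle\nabla U,\nabla g\rangle$ are smooth.

The method also applies to weighted measures.

\begin{theorem}\label{weighted}
Let $d\mu=e^{-V}dx$, where $V\in C^2(\R^n)$ is even and $\nabla^2V\geq k_1\Id$ with $k_1>0$. Let $K,L$ be symmetric convex bodies containing $rB_2^n$, and let $p\in[0,1]$ and $q\geq0$. Assume that $\int_M\Delta V\,d\mu\leq k_2n\mu(M)$ for each $L_p$-combination $M$ of $K$ and $L$, and that
\begin{equation}\label{cond}
(1-p)\frac{n+1}{r^2}+q\bigl(\sqrt{k_1}+\sqrt{k_2}\bigr)^2\leq2k_1.
\end{equation}
Then for all $\lambda\in[0,1]$, with the multiplicative form understood when $q=0$,
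$$\mu(\lambda K+_p(1-\lambda)L)^{q/n}\geq\lambda\mu(K)^{q/n}+(1-\lambda)\mu(L)^{q/n}.$$
\end{theorem}

This corresponds to \cite[Theorem 1.5]{HKL}, whose two alternative conditions are replaced by the single weaker condition (\ref{cond}); see Remark \ref{compare}. In the statement printed there, the bound on $\Delta V$ is imposed on $K$ alone. The proof given there needs it for the intermediate bodies too, and we do not claim the version with $K$ alone.

\medskip

Our argument has two parts. First, we replace the indicator of the $L_p$-combination by a smooth log-concave function. Its integral is smooth in $\lambda$ on all of $[0,1]$, so a bound on the second derivative is already a global statement. A smoothing of this kind, with powers instead of exponentials, is used in \cite[Section 2]{OAI}. Differentiating such an integral twice goes back to Brascamp and Lieb \cite{BL}, and formulas like (\ref{second}) to Ball, Barthe and Naor \cite{BBN}.

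Second, we give up the isotropic position for one that mixes John's ellipsoid with the ellipsoid of inertia. There the measure is a bounded perturbation of a uniformly log-concave one. The required Poincar\'e inequality then follows from Klartag's improved Lichnerowicz inequality \cite{Kl}, whose short proof we include, and the argument of Holley and Stroock \cite{HS}. We have not seen this shortcut elsewhere; a related bound in terms of the diameter is proved in \cite{LV} by stochastic localization.

The way we use evenness comes from Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} and from \cite{KM}. The idea of exploiting $K\subset L$ through the field $|\nabla u|\nabla u$ belongs to \cite{HKL}, and the use of $|\nabla u|^2x$ in Section 6 follows \cite{KM,HKL}.

Section 2 sets up the smoothing, and Section 3 rewrites the derivatives by Bochner's identity. Section 4 contains the Poincar\'e inequality. Theorem \ref{lebesgue} is proved in Section 5, and Theorem \ref{weighted} in Section 6.

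\section{A smooth infinitesimal form}

Let $K,L$ be symmetric convex bodies and $p\in[0,1]$. For $t\in[0,1]$ put
$$h=h_t=\bigl((1-t)h_K^p+th_L^p\bigr)^{1/p},\qquad K_t=(1-t)K+_ptL.$$
Dots denote derivatives in $t$, so that $\ddot h=(1-p)\dot h^2/h$. Fix $\rho>0$ with $\rho\leq h_t\leq1/\rho$ on $\sfe$ for all $t$. Then $\rho B_2^n\subset K_t\subset\rho^{-1}B_2^n$, and the norm with unit ball $K_t$ is $\|x\|_{K_t}=\max_\theta\langle x,\theta\rangle/h_t(\theta)$. With $\sigma$ the uniform probability measure on $\sfe$ and $m\geq1$, define
$$\omega=e^{m(\langle x,\theta\rangle-h_t(\theta))},\qquad\Phi(x)=\frac1m\int\omega\,d\sigma(\theta).$$
The function $\Phi$ is positive, smooth, even and convex.

\begin{lemma}\label{smoothing}
As $m\to\infty$, $e^{-\Phi}\to1_{K_t}$ off $\partial K_t$. For all large $m$, all $t\in[0,1]$ and all $\xi\in\R^n$,
\begin{equation}\label{outside}
\Phi(x)\geq\|x\|_{K_t}^2\quad\text{and}\quad\langle\nabla^2\Phi(x)\xi,\xi\rangle\geq\|\xi\|_{K_t}^2\qquad\text{whenever }\|x\|_{K_t}\geq2.
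\end{equation}
\end{lemma}

\begin{proof}
On $K_t$ we have $\Phi\leq1/m$. If $x\notin K_t$, then $\langle x,\theta\rangle>h_t(\theta)$ on a nonempty open set of directions, so $\Phi(x)\to\infty$.

By uniform continuity, $\langle x,\theta\rangle\geq\frac34\|x\|_{K_t}h_t(\theta)$ on a spherical cap whose radius is independent of $x$ and $t$. If $\|x\|_{K_t}\geq2$, then $\omega\geq\exp(m\rho\|x\|_{K_t}/4)$ on this cap. Hence
$$\Phi(x)\geq\frac cm\exp\bigl(m\rho\|x\|_{K_t}/4\bigr),\qquad\nabla^2\Phi(x)=m\int\theta\otimes\theta\,\omega\,d\sigma\geq cm\,\Id,$$
with $c>0$ independent of $m,t,x$. Since $e^s\geq s^2/2$ for $s\geq 0$, this gives (\ref{outside}) for large $m$.
\end{proof}

From now on $m$ is large. The proof shows that $e^{-\Phi}$ decays doubly exponentially, which justifies the differentiations and integrations by parts below. Moreover, (\ref{outside}) gives the majorant $e^{-\Phi}\leq e^{4-\rho^2|x|^2}$, which is independent of $m$ and $t$.

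Let $V\geq0$ be smooth, even and convex, with $\nabla V$ of at most linear growth. For Theorem \ref{lebesgue} only $V=0$ is needed. Write $\E$ and $\Var$ for the mean and variance under the probability measure proportional to $e^{-V-\Phi}dx$, and set
$$F(t)=\log\int e^{-V-\Phi}dx,\qquad G=-\dot\Phi=\int\dot h\,\omega\,d\sigma,\qquad[f]=\E\int f(x,\theta)\,\omega\,d\sigma(\theta).$$
The bracket is integration against a positive measure; it takes the place of integration over $\partial K_t$. The function $G$ is even, and differentiation gives
\begin{equation}\label{derivs}
F'=\E G=[\dot h],\qquad F''=\Var G-m[\dot h^2]+(1-p)[\dot h^2/h].
\end{equation}
The inequality $se^{-ms}\leq1/m$, with $s=h-\langle x,\theta\rangle$, yields
\begin{equation}\label{euler}
\int h\,\omega\,d\sigma\leq\langle x,\nabla\Phi\rangle+\frac1m.
\end{equation}
Since $\E\langle x,\nabla\Phi+\nabla V\rangle=n$, $\langle x,\nabla V\rangle\geq0$ and $h\geq\rho$, it follows that
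\begin{equation}\label{mass}
[1]\leq\frac{n+1}\rho.
\end{equation}

\section{Bochner's identity}

Consider a probability measure $\nu$ proportional to $e^{-U}dx$, with $U$ smooth and even, and let $\cL u=\Delta u-\langle\nabla U,\nabla u\rangle$. For $u\in C_c^\infty(\R^n)$ and locally Lipschitz $f$, integration by parts against $\nu$ gives
\begin{equation}\label{bochner}
\E f\cL u=-\E\langle\nabla f,\nabla u\rangle,\qquad\E(\cL u)^2=\E\|\nabla^2u\|^2+\E\langle\nabla^2U\nabla u,\nabla u\rangle,
\end{equation}
where $\|\cdot\|$ is the Hilbert-Schmidt norm. The second identity, Bochner's, follows from the first because $\nabla\cL u=\cL\nabla u-\nabla^2U\nabla u$. The next lemma is standard; see \cite{CFM}.

\begin{lemma}\label{density}
Every $f\in L^2(\nu)$ with $\E f=0$ is an $L^2(\nu)$-limit of functions $\cL u$ with $u\in C_c^\infty(\R^n)$. If $f$ is even, the functions $u$ may be taken even.
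\end{lemma}

\begin{proof}
Let $g\in L^2(\nu)$ be orthogonal to every $\cL u$. By Weyl's lemma $g$ is smooth and $\cL g=0$. Take $\chi\in C_c^\infty$ equal to $1$ near the origin, and let $\chi_j(x)=\chi(x/j)$. Then
$$\E|\nabla(\chi_jg)|^2=\E\langle\nabla(\chi_j^2g),\nabla g\rangle+\E g^2|\nabla\chi_j|^2=\E g^2|\nabla\chi_j|^2\to0,$$
so $g$ is constant. This proves the first claim. For the second, replace $u$ by its even part.
\end{proof}

Now take $U=V+\Phi$. For $u\in C_c^\infty(\R^n)$ put $w=\langle\nabla u,\theta\rangle$ and
$$S=\E\|\nabla^2u\|^2,\quad T=\E|\nabla u|^2,\quad N=m[(\dot h-w)^2],\quad\delta=\|G-\E G+\cL u\|_{L^2(\nu)}.$$
By Lemma \ref{density}, $\delta$ can be made arbitrarily small with $u$ even.

\begin{lemma}\label{variation}
For every $u\in C_c^\infty(\R^n)$,
\begin{align}
F''&=(1-p)[\dot h^2/h]-S-N-\E\langle\nabla^2V\nabla u,\nabla u\rangle+\delta^2,\label{second}\\
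|F'|&\leq\sqrt{nS}+\sqrt{T\,\E|\nabla V|^2}+\sqrt{N[1]/m}.\label{first}
\end{align}
\end{lemma}

\begin{proof}
We have $\E\langle\nabla G,\nabla u\rangle=m[\dot hw]$ and $\E\langle\nabla^2\Phi\nabla u,\nabla u\rangle=m[w^2]$. So by (\ref{bochner}),
$$\delta^2=\Var G-2m[\dot hw]+m[w^2]+S+\E\langle\nabla^2V\nabla u,\nabla u\rangle.$$
Substituting for $\Var G$ in (\ref{derivs}) gives (\ref{second}). Next, $\E\cL u=0$ and $\E\langle\nabla\Phi,\nabla u\rangle=[w]$, whence
$$F'=[\dot h]=\E\Delta u-\E\langle\nabla V,\nabla u\rangle+[\dot h-w].$$
The Cauchy-Schwarz inequality, applied to each term, gives (\ref{first}).
\end{proof}

\section{Estimates for the Poincar\'e constant}

In this section $\nu$ and $U$ are as at the start of Section 3, and $f$ ranges over $C_c^\infty(\R^n)$. The first lemma is \cite[Theorem 1.3]{Kl}. We follow Klartag's proof, using duality in place of an eigenfunction.

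\begin{lemma}[Klartag]\label{klartag}
Suppose that $\nabla^2U\geq k\,\Id$ with $k>0$, and that $\E\langle x,\xi\rangle^2\leq\kappa|\xi|^2$ for all $\xi$. Let $\alpha\geq0$ be the largest constant such that $\alpha\Var f\leq\E|\nabla f|^2$ for all $f$. Then $\alpha\geq k$ and $\alpha\geq\sqrt{k/\kappa}$.
\end{lemma}

\begin{proof}
If $c\,\E|\nabla u|^2\leq\E(\cL u)^2$ for all $u\in C_c^\infty$, then $\alpha\geq c$. Indeed, by (\ref{bochner}) we have $c(\E f\cL u)^2\leq\E|\nabla f|^2\,\E(\cL u)^2$, and we may let $\cL u\to f-\E f$. By Bochner's identity this applies with $c=k$.

Furthermore, $\E\nabla u=-\E\,x\cL u$, so $|\E\nabla u|^2\leq\kappa\E(\cL u)^2$. Applying the definition of $\alpha$ to each $\partial_iu$ in Bochner's identity, we get
$$\E(\cL u)^2\geq\alpha\bigl(\E|\nabla u|^2-\kappa\E(\cL u)^2\bigr)+k\,\E|\nabla u|^2.$$
Hence $\alpha\geq(\alpha+k)/(1+\alpha\kappa)$, that is, $\alpha^2\kappa\geq k$.
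\end{proof}

\begin{lemma}\label{position}
Let $U$ be convex and let $M$ be a symmetric convex body. Suppose that $\E\|x\|_M^2\leq5$, and that $\langle\nabla^2U(x)\xi,\xi\rangle\geq\|\xi\|_M^2$ for all $\xi$ whenever $\|x\|_M\geq2$. Then, after a linear change of variables,
$$B_2^n\subset M\qquad\text{and}\qquad\Var f\leq169\sqrt n\;\E|\nabla f|^2\quad\text{for all }f.$$
\end{lemma}

\begin{proof}
The hypotheses are linearly invariant. Take an ellipsoid with $J\subset M\subset\sqrt nJ$, and choose coordinates in which the following positive quadratic form is scalar:
$$h_J(\xi)^2+\E\langle x,\xi\rangle^2=6|\xi|^2.$$
The left side is at most $6h_M(\xi)^2$ and at least $h_M(\xi)^2/n$. Therefore
$$B_2^n\subset M\subset\sqrt{6n}\,B_2^n,\qquad\E\langle x,\xi\rangle^2\leq6|\xi|^2.$$
Let $s=|x|^2/(100n)$ and $b=-e^{-s}$. Then $-1\leq b\leq0$ and
$$\nabla^2b\geq\frac{(1-2s)e^{-s}}{50n}\,\Id.$$
If $s\leq1/4$, the coefficient is at least $1/(200n)$. If $s>1/4$, it is at least $-1/(50n)$; but then $|x|>2\sqrt{6n}$, so $\|x\|_M>2$ and $\nabla^2U\geq\Id/(6n)$. Thus $\nabla^2(U+b)\geq\Id/(200n)$ everywhere.

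The probability measure $\tilde\nu=Z^{-1}e^{-b}\nu$ satisfies $\nu\leq Z\tilde\nu\leq e\nu$, and $Z\geq1$. So Lemma \ref{klartag} applies to it with $k=1/(200n)$ and $\kappa=6e$. As $\Var f=\min_a\E(f-a)^2$, we obtain
$$\Var_\nu f\leq Z\Var_{\tilde\nu}f\leq Z\sqrt{1200en}\int|\nabla f|^2d\tilde\nu\leq e\sqrt{1200en}\int|\nabla f|^2d\nu.$$
Finally, $e\sqrt{1200e}<169$.
\end{proof}

\section{Proof of Theorem \ref{lebesgue}}

The $L_p$-combination increases with $p$, so we may assume $p\leq1$. We may also assume $0<\lambda<1$ and $|K|>0$ (as usual, $0\cdot\infty=0$). By taking closures and intersecting with large balls, it suffices to treat convex bodies.

Take $V=0$, and let $m$ be so large that (\ref{outside}) holds and $m\rho\geq n+1$. We show that $F''(t)\leq0$ for every $t\in[0,1]$. This suffices, since $F(t)\to\log|K_t|$ as $m\to\infty$ by dominated convergence, and $K_0=K$, $K_1=L$.

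Fix $t$. By (\ref{mass}), $\E\Phi=[1]/m\leq1$, and by (\ref{outside}), $\|x\|_{K_t}^2\leq4+\Phi$. Hence Lemma \ref{position} applies to $U=\Phi$ and $M=K_t$, and provides a linear map $A$. Apply $A$ to $x$ and to the bodies, and $(A^{-1})^{\mathsf T}$ to $\theta$. This carries $\sigma$ to an ellipsoid, preserves the values of $h$ and $\omega$, and adds a constant to $F$. Lemma \ref{variation} remains valid, as its proof did not use $|\theta|=1$.

Let $u\in C_c^\infty(\R^n)$ be even. In the new coordinates $|\theta|\leq h_{K_t}(\theta)\leq h(\theta)$, and the odd functions $\partial_iu$ have mean zero. Consequently
$$w\leq h|\nabla u|,\qquad\sqrt T\leq13n^{1/4}\sqrt S.$$
The inclusion $K\subset L$ means that $\dot h\geq0$. Since $\dot h^2\leq(\dot h-w)^2+2\dot hw$ and $1/h\leq m$, we get
$$[\dot h^2/h]\leq N+2\,\E\,G|\nabla u|.$$
Write $G=F'+(G-\E G+\cL u)-\cL u$, and integrate the last term by parts against the Lipschitz function $|\nabla u|$, whose gradient has length at most $\|\nabla^2u\|$ almost everywhere. Together with (\ref{first}), this gives
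$$\E\,G|\nabla u|\leq\bigl(|F'|+\delta+\sqrt S\bigr)\sqrt T\leq\bigl(2\sqrt{nS}+\sqrt N+\delta\bigr)\sqrt T.$$
Put $D=S+N+\delta^2$. The right side is at most $3\sqrt{nD}\cdot13n^{1/4}\sqrt D$, so
$$[\dot h^2/h]\leq D+78n^{3/4}D\leq80n^{3/4}D.$$
By (\ref{second}) and the assumption on $p$,
$$F''(t)\leq D-S-N+\delta^2=2\delta^2.$$
By Lemma \ref{density} we may let $\delta\to0$, and the theorem follows. \qed

\section{Proof of Theorem \ref{weighted}}

Normalize $V(0)=0$, and note that $k_2\geq k_1$. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pre}, the even function $y\mapsto\int_{K_t}e^{-V(x+y)}dx$ is maximal at $0$. Its Laplacian there is nonpositive, which gives the known bound (cf.\ \cite{KL})
\begin{equation}\label{gradV}
\int_{K_t}|\nabla V|^2d\mu\leq\int_{K_t}\Delta V\,d\mu\leq k_2n\mu(K_t).
\end{equation}

Replace the convex function $V-k_1|x|^2/2$ by the supremum of its tangent affine functions at points of $2\rho^{-1}B_2^n$, mollify at scale $1/m$ with an even kernel, and add $k_1|x|^2/2$ back. We obtain smooth even functions $V_m\geq0$ with $\nabla^2V_m\geq k_1\Id$ and $|\nabla V_m|\leq C(1+|x|)$, converging to $V$ in $C^1(\rho^{-1}B_2^n)$. We use Sections 2 and 3 with the potential $V_m$.

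Fix $t$. Below, $o(1)$ refers to $m\to\infty$ and does not depend on $u$. By dominated convergence and (\ref{gradV}),
$$F(t)\to\log\mu(K_t),\qquad\E|\nabla V_m|^2\leq k_2n+o(1).$$
Let $u\in C_c^\infty(\R^n)$ be even, and now put $D=S+k_1T+N$. The bound $\alpha\geq k$ of Lemma \ref{klartag}, applied to the functions $\partial_iu$, gives $k_1T\leq S$. In particular $k_1T\leq D/2$.

Integrating by parts and using $\langle x,\nabla V_m\rangle\geq k_1|x|^2$, we find
\begin{align*}
\E|\nabla u|^2\langle x,\nabla\Phi\rangle&=nT+\E\bigl(2\langle\nabla^2u\nabla u,x\rangle-|\nabla u|^2\langle x,\nabla V_m\rangle\bigr)\\
&\leq nT+\frac S{k_1}\leq\frac{n+1}{2k_1}D.
\end{align*}
Since $h\geq r$, we have $w^2/h\leq h|\nabla u|^2/r^2$, so (\ref{euler}) gives $[w^2/h]\leq\frac{n+1+1/m}{2k_1r^2}D$. Also $[(\dot h-w)^2/h]\leq D/(mr)$. By the triangle inequality in $L^2$,
\begin{equation}\label{trace}
[\dot h^2/h]\leq\Bigl(\frac{n+1}{2k_1r^2}+o(1)\Bigr)D.
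\end{equation}
Next, $k_2\geq k_1$ and $k_1T\leq S$ imply
$$\sqrt S+\sqrt{k_2T}\leq\tfrac12\bigl(1+\sqrt{k_2/k_1}\bigr)\bigl(\sqrt S+\sqrt{k_1T}\bigr)\leq\bigl(1+\sqrt{k_2/k_1}\bigr)\sqrt{D/2}.$$
Hence, by (\ref{first}) and (\ref{mass}),
\begin{equation}\label{slope}
\frac{(F')^2}n\leq\Bigl(\frac{(\sqrt{k_1}+\sqrt{k_2})^2}{2k_1}+o(1)\Bigr)D.
\end{equation}

Let $X=(1-p)[\dot h^2/h]+\frac qn(F')^2$. This quantity does not involve $u$, and by (\ref{derivs}) and (\ref{mass}) it is bounded uniformly in $m$ and $t$. From (\ref{cond}), (\ref{trace}) and (\ref{slope}) we get $D\geq(1-\varepsilon_m(t))X$, where $0\leq\varepsilon_m(t)\leq1$ and $\varepsilon_m(t)\to0$. By (\ref{second}), $F''+\frac qn(F')^2\leq X-D+\delta^2$. Letting $\delta\to0$ gives
$$F''+\frac qn(F')^2\leq\varepsilon_m(t)X.$$
As $F$ is uniformly bounded above, the positive part of $(e^{qF/n})''$ tends to zero in $L^1[0,1]$. The pointwise limit $\mu(K_t)^{q/n}$ is therefore concave. For $q=0$ the same reasoning applies to $F$ itself. \qed

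\begin{remark}\label{compare}
The first condition of \cite[Theorem 1.5]{HKL} is (\ref{cond}) with the larger coefficient $(1+k_1)(1+k_2)$ in front of $q$, together with $k_1\in[1/n,1]$. For the second, put $a_1=k_1-(1-p)/r^2$ and $a_2=k_1-n(1-p)/r^2$. It then reads
$$a_2\geq0,\qquad q(k_1a_2+k_2a_1)\leq a_1a_2.$$
If $a_2>0$, the Cauchy-Schwarz inequality gives
$$q\bigl(\sqrt{k_1}+\sqrt{k_2}\bigr)^2\leq q\Bigl(\frac{k_1}{a_1}+\frac{k_2}{a_2}\Bigr)(a_1+a_2)\leq a_1+a_2,$$
which is (\ref{cond}). If $a_2=0<a_1$, then $q=0$ and (\ref{cond}) holds again. The degenerate case $a_1=a_2=0$ leaves $q$ unrestricted and has to be excluded, as Lebesgue measure with $p=1<q$ shows.
\end{remark}

\end{document}
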